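# Weak-coupling theory of the hysteresis loop of one-dimensional granular magnetic nanostructures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Granular manganite nanowires and nanotubes consist of single-domain grains with random easy axes and dipolar interactions. Their hysteresis loops have been described by simulating chains of 100 grains, with the tubular shape ignored or replaced by a fitted mean field. We calculate the zero-temperature quasistatic loop exactly through second order in the dipolar coupling, including irreversible switching. The result holds for chains, wires and tubes, with a remainder that is uniform in the number of grains. At first order the geometry enters through one lattice sum, which is nearly the same for a chain and a tube. At second order, field fluctuations and a reaction field are accompanied by two history-dependent terms. We evaluate the remanence, show that the coercive field has no linear shift, and prove that it decreases for a chain of identical grains in an axial field.

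## I. Introduction

Chemically grown manganite nanotubes are disordered assemblies of single-domain nanograins. A magnetic dead layer suppresses the exchange between grains, leaving dipolar forces as the main interaction [1]. Hysteresis loops have been measured for both isolated tubes and powders [2].

Longone and Romá [3] described these loops by integrating the stochastic Landau-Lifshitz-Gilbert (sLLG) equation for a chain of 100 grains with random anisotropy. Their simulations gave a powder loop close to that of the noninteracting random Stoner-Wohlfarth (RSW) model [4]. The coercive field was almost independent of orientation and lay below the RSW value. Dolz *et al.* [5] later improved the fits by adding a lateral mean field of adjustable strength. Reduced coercivity is also found in simulations of three-dimensional assemblies [6].

Analytically, the noninteracting loop is known exactly [4,7], and interaction effects on remanence were discussed long ago [8]. Hysteresis with interactions has been treated by mean fields, sometimes with local corrections [9], and by distributions of interaction fields [10]. Systematic dipolar expansions exist for thermal equilibrium [11,12] and, at first order, for the relaxation of chains with aligned axes [13]. We know of no controlled calculation of the loop with random axes beyond mean field. The obstacle is that each moment is a discontinuous function of its whole field history.

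In this work we obtain that loop through second order, for any one-dimensional geometry and any number of grains. The first-order term is the familiar mean-field one, here with an error bound. The second-order term is new. We use Onsager's idea of a reaction field [14] and, as in exact solutions of random-field Ising hysteresis [15], we compute the response of the neighbors while a given grain is still unswitched. The result is asymptotic and concerns zero temperature and slow sweeps. No simulations are used.

Section II introduces the model and the single-grain estimates. Section III contains the main result, its proof and its consequences. Section IV gives the conclusions.

## II. Model and calculation scheme

### A. Disordered model

We take the energy of Ref. [3] with arbitrary grain positions. In units of $\mu_0M_s^2$,

$$
U=-\sum_{i=1}^N\Big[h\,e\cdot m_i+\frac{k_i}{2}(m_i\cdot n_i)^2\Big]-\lambda\sum_{i<j}m_i\cdot D_{ij}m_j,\qquad D_{ij}=\frac{3\hat r_{ij}\hat r_{ij}^{T}-1}{r_{ij}^3}. \tag{1}
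$$

The unit vectors $m_i$, $n_i$ and $e$ give the directions of the moment, the easy axis and the applied field. Here $k_i=2K_i/\mu_0M_s^2$, and $\lambda$ is the grain volume divided by $4\pi d^3$. Distances $r_{ij}\ge1$ are in units of the diameter $d$, and $D_{ii}=0$. Only the ratios $h/k_i$ and $\lambda/k_i$ matter.

The structure is one-dimensional in the sense that at most $\kappa r$ grains lie within a distance $r\ge 1$ of any grain. Then $\sum_j\|D_{ij}\|\le S$ for a constant $S$, and the grains beyond a distance $L$ contribute $O(L^{-2})$ to this sum.

The pairs $\omega_i=(n_i,k_i)$ are independent and identically distributed. The axis is isotropic and independent of $k\in[k_-,k_+]$, with $k_->0$. We orient it so that $c=n\cdot e=\cos\psi\ge0$. Brackets denote disorder averages, and an overbar denotes an average over sites. The subscripts $\parallel$ and $\perp$ refer to $e$. We study $m_h=\overline{e\cdot m_i}$ on the descending branch; the other branch follows by symmetry.

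### B. Quasistatic dynamics

For a grain in a field $b$, let

$$
u=b\cdot n,\qquad v=|b-un|,\qquad \mathcal N(b)=(|u|^{2/3}+v^{2/3})^{3/2}.
$$

Inside the astroid surface $\Sigma=\{\mathcal N=k\}$ there are two wells, labeled by the sign $\sigma$ of $m\cdot n$. Outside there is one, with $\sigma=\operatorname{sgn}u$ [4]. For bounded fields, the minimum $M^\sigma(b)$ is uniformly continuous in $(b,k)$ on the closure of its domain. We call its modulus of continuity $\varpi$.

We use the Stoner-Wohlfarth rule. When grain $i$ is updated, it moves to the minimum of its present well in the local field $b_i=he+\lambda\sum_jD_{ij}m_j$. If that well no longer exists, it moves to the other one. The sweep starts at a fixed field above $k_+$ and proceeds in steps of at most $\lambda^3$. At every step each grain is updated at least once, in any order and any finite number of times. The resulting lags, of order $\lambda^3$, are absorbed in the errors below.

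Let $F(b)$ equal $M^+(b)$ where that well exists, and $M^-(b)$ elsewhere. A free grain follows $m_\omega(h)=F(he)$ and jumps at $h=-s$, where $s=k/\mathcal N(e)$. Define

$$
\Delta=M^+(-se)-M^-(-se),\qquad \nu=\nabla\ln\mathcal N\big|_{b=e},\qquad g=Xe+\delta(h+s)(e\cdot\Delta)\,\nu ,
$$

where $X=\partial M/\partial b$ is the susceptibility of the occupied well. A small extra field $\xi$ moves the jump to $h=-s-\nu\cdot\xi$. Thus $g$ is the gradient of $e\cdot F$, including its jump.

The RSW loop is $f(h)=\langle e\cdot m_\omega(h)\rangle$. We call $h$ *regular* if two conditions hold:

- $f$ is $C^2$ near $h$.
- The law of $k$ has a bounded, piecewise continuous density $p$, possibly zero, on a neighborhood of $[|h|,2|h|]$.

The RSW curve of identical grains is smooth away from $h/k=-1,-\frac12,1$. For the uniform distribution of Ref. [3], all but six fields are therefore regular. For identical grains, the regular range $|h|<k/2$ contains both the remanence and the coercive field.

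Put $x=h/k$ and $q=\sqrt{1-x^2}$. Let $\langle\cdot\rangle_>$ be the average over $k$ with the terms $k<|h|$ set to zero, and define

$$
\chi=\frac{f-\frac12\langle q\rangle_>}{h},\qquad w=\frac{hf'-f+\frac12\langle 1/q\rangle_>}{h^2},
$$

extended to $h=0$ by continuity. For a vector function $\zeta$ of the applied field, define

$$
\mathcal R[\zeta]=f'\zeta_\parallel(h)\,e+\chi\,\zeta_\perp(h)+\Big\langle\frac{q}{2k}\zeta_\perp(k)\Big\rangle_>, \tag{2}
$$

$$
\mathcal Q[\zeta]=\frac{f''}{2}\zeta_\parallel(h)^2+\frac w2|\zeta_\perp(h)|^2-\Big\langle\frac{(1-2x^2)|\zeta_\perp(k)|^2+2x\,\zeta_\perp(k)\cdot\zeta_\perp(h)}{4qk^2}\Big\rangle_>. \tag{3}
$$

These will be the linear and quadratic responses to a perturbation $\zeta$. Their last terms involve the earlier moment at which the applied field was equal to $+k$.

### C. A nanograin in the field of the others

Fix a regular $h$. Constants $C$ do not depend on $\lambda$, $N$ or the arrangement at given $\kappa$. When cutoffs $\varepsilon$ and $L$ appear, the symbol $o(\cdot)$ refers to taking $\lambda\to0$ first, and then $\varepsilon\to0$ and $L\to\infty$.

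**Lemma 1.** Let $b$ be close to $he$ and let $\rho$ be small. Let $W(b,\rho)$ be the largest value of $|M^\sigma(b')-M^\sigma(b)|$ over $|b'-b|\le\rho$ and over wells that exist at both fields. Then, for any event $E$ and any fixed $b'$ in this ball,

$$
P(\operatorname{dist}(b,\Sigma)\le\rho)\le C\rho,\qquad \langle W1_E\rangle\le C\rho\,[P(E)^{1/3}+\varpi(\rho)],\qquad \langle|F(b')-F(b)|\rangle\le C\rho .
$$

*Proof.* We use the standard geometric description of equilibria [16]. A minimum at an angle $\theta$ from $n$ satisfies

$$
b=\Lambda m-k(m\cdot n)n,\qquad \mu:=\Lambda-k\sin^2\theta\ge0. \tag{4}
$$

Its Hessian has eigenvalues $\Lambda$ and $\mu$, so $\|X\|=1/\mu$. The map $(m,\mu)\mapsto b$ has Jacobian $\Lambda\mu$. Also $b-\mu m\in\Sigma$, and $\Sigma$ is a smooth image of the sphere.

By regularity, $b/k$ has a bounded density near the astroid in the frame of the grain. This gives the first bound. It also shows that a minimum with $\mu\le\mu_1$ exists with probability at most $C\mu_1^2$. Hence $\langle\mu^{-3/2}\rangle\le C$, summing over wells.

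Along a branch of minima, $|d\mu|\le C|db|/\mu$, so $\mu^2$ is Lipschitz in $b$. Outside an event of probability $C\rho$, the ball therefore misses $\Sigma$ and each minimum moves by at most $2\rho/\mu$. On that event, $W\le\varpi(\rho)$ and $|F(b')-F(b)|\le2$. Hölder's inequality completes the proof. ∎

Call a grain *perpendicular* if $c\le C_0\lambda$, with $C_0=8S/k_-$. The next lemma uses only the bound $S\lambda$ on the dipolar field.

**Lemma 2.** The following statements hold whatever the other grains do.

(a) A nonperpendicular grain has label $+$ until the first update at negative applied field with $\mathcal N(b)>k$. Its label is $-$ from then on.

(b) A perpendicular grain with $k>|h|+\varepsilon$ has, at $h$, the label that $\operatorname{sgn}u$ gave it at an applied field $k+O(\lambda^{2/3})$.

(c) For small $\tau\ge\lambda$ there is a function $\Omega_\tau(\omega)$, with $\langle\Omega_\tau\rangle\le C\tau$, that bounds $|m-m_\omega(h)|$ at all applied fields in $[h,h+\tau]$.

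(d) At applied fields $h_1+O(\lambda^{2/3})$ with $h_1\ge k_-$, a nonperpendicular grain has $m=m_\omega(h_1)+o(1)$, uniformly.

*Proof.* Let $h'$ be the current applied field.

(a) Both wells exist for $|h'|\le k_-/4$. For larger $|h'|$, $u$ has the sign of $h'$, so the well of that sign exists.

(b) Here $\mathcal N=|h'|+O(\lambda^{2/3})$. The label is fixed at the last update with a single well.

(c) Suppose the grain is nonperpendicular and $\operatorname{dist}(he,\Sigma)>C\tau$. If $he$ is inside the astroid, a jump at some $h'\in[h,0)$ would put $(h/h')b$ outside it and within $C\lambda$ of $he$. This is impossible. If $he$ is outside, there is only one well. In both cases the label is the free one, and we take $\Omega_\tau=W(he,C\tau)$. For all other grains take $\Omega_\tau=2$. Lemma 1 bounds the mean.

(d) This follows from (a) and the uniform continuity of $M^+$. ∎

Perpendicular grains have probability $O(\lambda)$, but they contribute at second order. Let $\hat n=n_\perp/|n_\perp|$ and $b=he+\xi$, with $\xi=O(\lambda)$. For $k>|h|+\varepsilon$, Eq. (4) gives $m\cdot n=\sigma q+O(\lambda)$ and $\Lambda=k+\sigma u/q+O(\lambda^2)$. Hence

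$$
M^+-M^-=2q\hat n+O(\lambda),\qquad e\cdot(M^+-M^-)=\frac2q\Big[(1-2x^2)c-\frac xk\,\hat n\cdot\xi\Big]+O(\lambda^2).
$$

The variable $c$ is uniform on $[0,1]$. Integrating over the wedge of axes $0<c<-\hat n\cdot y$, where $y\perp e$ is of order $\lambda$, gives to leading order

$$
\int(M^+-M^-)=-\frac q2\,y,\qquad \int e\cdot(M^+-M^-)=\frac{(1-2x^2)|y|^2+2x\,y\cdot\xi/k}{4q}. \tag{5}
$$

For $k<|h|-\varepsilon$ there is a single smooth minimum. In the remaining strip $|k-|h||\le\varepsilon$, we have $e\cdot m=\operatorname{sgn}(h)\sin\theta+O(\lambda)$, and Eq. (4) gives

$$
\big|\sin\theta-|x|\big|\,|\cos\theta|\le C\lambda,\qquad \sin^3\theta\le|x|+C\lambda .
$$

If $|x|<1-2C\lambda$, the second inequality implies $\cos^2\theta\ge(1-|x|)/6$. Otherwise we use $\cos^2\theta\ge1-\sin\theta$. In both cases the first inequality yields

$$
\big|\sin\theta-\min(|x|,1)\big|\le C'\lambda\,\big|1-|x|\big|^{-1/2}. \tag{6}
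$$

This bound is integrable in $k$. Changes of well or of field in the strip thus contribute $O(\varepsilon\lambda)$ to the mean of $m$ and $O(\sqrt\varepsilon\lambda^2)$ to the mean of $e\cdot m$.

**Lemma 3.** As $\xi\to0$,

$$
\langle F(he+\xi)\rangle_\perp=\chi\,\xi_\perp+o(|\xi|),\qquad e\cdot\langle F(he+\xi)\rangle=f+f'\xi_\parallel+\tfrac12f''\xi_\parallel^2+\tfrac12w|\xi_\perp|^2+o(|\xi|^2).
$$

*Proof.* For $h\ne0$ write $he+\xi=h_1e_1$, with the unit vector $e_1$ close to $e$. To the required orders,

$$
h_1=h+\xi_\parallel+\frac{|\xi_\perp|^2}{2h},\qquad e_{1\perp}=\frac{\xi_\perp}{h},\qquad e\cdot e_1=1-\frac{|\xi_\perp|^2}{2h^2}.
$$

If the axes were oriented by $e_1$, isotropy would give the average $f(h_1)e_1$. The two conventions differ on the wedge with $y=\xi_\perp/h$. Adding Eq. (5), and using Eq. (6) for the strip, gives the claim. Near $h=0$ the function $F$ is smooth, so that case follows by continuity. ∎

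Let $\alpha=\min(\cos\psi,\sin\psi)$. Let $G$ be the set of grains with $c\ge\varepsilon$ and $\operatorname{dist}(he,\Sigma)\ge\varepsilon$. On $G$ we have $\mu\ge\varepsilon$, and the complement of $G$ has probability $O(\varepsilon)$.

**Lemma 4.** Condition on $\omega_i$, with $c_i>0$, and write the applied field as $h+t$. Suppose that $m_i=m_*+o(1)$, for a fixed vector $m_*$, from $t=\sqrt\lambda$ down to the instant considered. For $j\ne i$ let $\zeta_j=\sum_lD_{jl}m_{\omega_l}$, with $m_{\omega_i}(h)$ replaced by $m_*$. Put $t_j=-h-s_j-\lambda\nu_j\cdot\zeta_j(h)$. Then, for $0\le t\le\Theta\lambda$ with $\Theta$ fixed,

$$
\begin{aligned}
m_j-m_{\omega_j}(h)={}&1_G\,X_j[te+\lambda\zeta_j(h)]-1_{\alpha_j\ge\varepsilon}\,\Delta_j\,[1_{t<t_j}-1_{h+s_j<0}]\\
&-2q_j\hat n_j\,1_{k_j>|h|+\varepsilon}\,1_{k_jc_j+\lambda\hat n_j\cdot\zeta_j(k_j)<0},
\end{aligned} \tag{7}
$$

up to two errors. The first is additive and is bounded, for all $t$, by a variable of mean $o(\lambda)$. The second is a shift of $t_j$, bounded by a variable of mean $o(\lambda)$ that is independent of $\omega_j$. In particular, at $t=0$,

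$$
\langle m_j-m_{\omega_j}(h)\rangle=\lambda\,\mathcal R[\langle\zeta_j\rangle]+o(\lambda). \tag{8}
$$

*Proof.* By Lemma 2(c,d), the dipolar field at $j$ is $\lambda\zeta_j(h)$ for $t\le\sqrt\lambda$, and $\lambda\zeta_j(k_j)$ near the applied field $k_j$. In both cases the error is bounded by a variable of mean $o(\lambda)$ that is independent of $\omega_j$.

On $G$, Taylor expansion gives the first term. Off $G$, motion within a well has mean $O(\varepsilon^{1/3}\lambda)$ by Lemma 1, so only the label matters. There are three cases.

- If $\alpha_j\ge\varepsilon$, then $\mathcal N$ is smooth and Lemma 2(a) locates the jump at $t_j$, up to the stated shift. The jump is $-\Delta_j+o(1)$, and it matters with probability $O(\lambda)$.
- Suppose $\alpha_j<\varepsilon$ and the grain is nonperpendicular. For $\alpha_j>C_0\lambda$ we have $|\nabla\mathcal N|\le C\alpha_j^{-1/3}$, so the label is uncertain only for $k_j$ in an interval of length $C\lambda\alpha_j^{-1/3}$. The total probability is $O(\varepsilon^{2/3}\lambda)$. Axes with $\sin\psi\le C_0\lambda$ have probability $O(\lambda^2)$.
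- For perpendicular grains, Lemma 2(b) gives the last term. Because $c_j$ is uniform, the predicted label is wrong with probability $o(\lambda)$. The strip contributes $O(\varepsilon\lambda)$, and $k_j<|h|-\varepsilon$ contributes $O(\lambda^2)$.

The same cases show that the first two terms, at $t=0$, also describe $F(he+\lambda\zeta_j(h))-F(he)$. Their mean is therefore given by Lemma 3. The mean of the last term follows from Eq. (5) with $y=\lambda\zeta_{j\perp}(k_j)/k_j$. Together they give Eq. (8). ∎

## III. Results and discussion

### A. Single nanostructures

Let $A_i=\sum_jD_{ij}$, $a_i=e\cdot A_ie$ and $a_{i\perp}=|(A_ie)_\perp|$. Let $\vartheta_{ij}$ be the angle between $\hat r_{ij}$ and $e$, and put $\tilde m_\omega=m_\omega-fe$.

**Theorem.** At every regular field, as $\lambda\to0$,

$$
\langle m_h\rangle=f+\lambda\,\overline a\,ff'+\lambda^2\Gamma+o(\lambda^2), \tag{9}
$$

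$$
\Gamma=\overline{a^2}\,\big(ff'^2+\tfrac12f^2f''\big)+\overline{a_\perp^2}\,\beta+\overline{\sum_{j\ne i}r_{ij}^{-6}\,\gamma(\vartheta_{ij})}. \tag{10}
$$

Here $\beta=f'\,e_\perp\cdot\mathcal R[fe_\perp]+\mathcal Q[fe_\perp]$ for any unit vector $e_\perp$ normal to $e$, and

$$
\gamma(\vartheta)=\langle\mathcal Q[D\tilde m_\omega]\rangle+\langle g\cdot D\,\mathcal R[D\tilde m_\omega]\rangle-\tfrac12\Big\langle\delta(h+s)\,\delta(h+s')\,(e\cdot\Delta)\,\big[\min(0,\nu\cdot D\Delta')\big]^2\Big\rangle. \tag{11}
$$

In Eq. (11), $D$ is the dipolar tensor of a unit bond at angle $\vartheta$, and $s'$ and $\Delta'$ belong to a second, independent grain. In the singular part of $g$, $m_\omega(h)$ is evaluated just before the jump. The remainder is uniform in $N$, in the arrangement at given $\kappa$, in the field direction and in the order of updates. Moreover,

$$
\big\langle|m_h-\langle m_h\rangle|\big\rangle\le C(N^{-1/2}+\lambda^2). \tag{12}
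$$

The three terms of Eq. (11) describe field fluctuations, the reaction field and pair switching. The last arises when a grain switches just before a neighbor whose jump would have stabilized it.

*Proof.* Let $\zeta_i=\sum_jD_{ij}m_{\omega_j}$ and $b^0=he+\lambda\zeta_i(h)$. At the applied field $h+t$, the true local field is $b^0+te+\epsilon(t)$, where

$$
\epsilon(t)=\lambda\sum_jD_{ij}[m_j-m_{\omega_j}(h)].
$$

For $t\le\tau$, Lemma 2(c) gives

$$
|\epsilon(t)|\le\rho_\tau:=\lambda\sum_j\|D_{ij}\|\,\Omega_\tau(\omega_j),\qquad \langle\rho_\tau\rangle\le C\lambda\tau .
$$

Both $b^0$ and $\rho_\tau$ are independent of $\omega_i$. We first average $e\cdot F(b^0)$, and then $e\cdot[m_i-F(b^0)]$ in three disjoint cases.

*(i) Instantaneous response.* By independence and Lemma 3, $\langle e\cdot F(b^0)\rangle$ equals $f+\lambda a_iff'$ plus $\lambda^2$ times the mean of the first two terms of $\mathcal Q[\zeta_i]$, up to $o(\lambda^2)$.

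*(ii) Perpendicular grains.* The strip is negligible by Eq. (6). Outside it, replacing the true field by $b^0$ costs $O(\lambda)\langle\rho_\lambda\rangle=O(\lambda^3)$. For $k_i>|h|+\varepsilon$, Lemma 2(b,d) shows that the label is $-$ on the wedge with $y=\lambda\zeta_{i\perp}(k_i)/k_i$, except with probability $o(\lambda)$. A wrong label changes $e\cdot m_i$ by only $O(\lambda)$. Equation (5) then gives the last term of $\lambda^2\langle\mathcal Q[\zeta_i]\rangle$.

*(iii) Nonperpendicular grains with the same label as $F(b^0)$.* Off $G$, Lemma 1 with radius $\rho_\lambda$ bounds the contribution by $C\varepsilon^{1/3}\lambda^2+o(\lambda^2)$. On $G$, we have $m_i-F(b^0)=X_i\epsilon(0)+O(\lambda\rho_\lambda)$. Equation (8), with $m_*=m_{\omega_i}(h)$, gives

$$
\langle\epsilon(0)\mid\omega_i\rangle=\lambda^2Y+o(\lambda^2),\qquad Y=\sum_jD_{ij}\,\mathcal R[fA_je+D_{ij}\tilde m_{\omega_i}].
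$$

The contribution is $\lambda^2\langle Xe\cdot Y\rangle$.

*(iv) Nonperpendicular grains with the other label.* This requires $h<0$. By Lemma 2(a), the true label is $-$ exactly when $k_i$ is below the largest value of $\mathcal N$ met at negative applied fields.

For $\alpha_i>C_0\lambda$, we have $|\nabla\mathcal N|\le C\alpha_i^{-1/3}$ near the path, and $\mathcal N$ decreases with $t$ at a fixed dipolar field. Only $t\le\tau=C\lambda\alpha_i^{-1/3}$ can produce the maximum, which differs from $\mathcal N(b^0)$ by at most $C\alpha_i^{-1/3}\rho_\tau$. At fixed $n_i$, the labels therefore differ with probability at most $C\lambda^2\alpha_i^{-2/3}$. This bound is integrable over $n_i$. Axes with $\sin\psi\le C_0\lambda$ have probability $O(\lambda^2)$ and also require $k_i=|h|+O(\lambda^{2/3})$, so they are negligible.

By dominated convergence, we may now fix $n_i$ with $\alpha_i>0$ and with $p$ continuous at $k_*=\mathcal N(he)$. Only $k_i=k_*+O(\lambda)$ and $t\le\Theta\lambda$ matter. Define the margin $z=[k_i-\mathcal N(b^0)]/\mathcal N(e)$. Then $F(b^0)$ has switched if $z<0$. The true grain switches at the first update with

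$$
z<-t\,[1+O(\lambda)]-\nu\cdot\epsilon(t)+O(\lambda\rho_{\Theta\lambda}). \tag{13}
$$

Until that update, Lemma 4 applies with $m_*$ equal to the moment just before the jump. We can evaluate $m_*$ and $\zeta_j$ at $k_i=k_*$, which changes them by $o(1)$. All predictions and error bounds are then independent of $k_i$.

Grains beyond distance $L$ contribute a term of mean $O(\lambda^2L^{-2})$ to Eq. (13). For the others, insert Eq. (7) into $\epsilon(t)$ and call the result $\hat\epsilon(t)$. Its smooth part changes the slope in Eq. (13) by $O(\lambda)$.

Call a near grain *active* if $\alpha_j\ge\varepsilon$ and $|h+s_j|\le C\lambda$. Two or more grains are active with probability $O(\lambda^2)$. Since the right side of Eq. (13) is $O(\lambda)$, this event is negligible. If none is active, the maximum over $t$ is at $t=0$. If one is active, the only competing instant is just before its jump. The maximum is therefore

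$$
Z=-\nu\cdot\hat\epsilon(0)+\sum_{j\ \mathrm{active}}1_{t_j>0}\,\max\big(0,\,-\lambda\,\nu\cdot D_{ij}\Delta_j-t_j\big),
$$

with an error of mean $o(\lambda^2)$. To check this, note that a shift of $t_j$ changes $Z$ by an amount of the order of the shift, on an event of probability $O(\lambda)$. The exception is a shift that carries $t_j$ across zero. That has probability $o(\lambda)$ and changes $Z$ by $O(\lambda)$.

If $z$ is below $Z$ by more than the error, the grain cannot stay unswitched, because Eq. (13) would then be met. If $z$ is above $Z$ by more than the error, Eq. (13) is never met. Integration over $k_i$ thus gives

$$
-p(k_*)\,\mathcal N(e)\,(e\cdot\Delta)\,\langle Z\rangle+o(\lambda^2).
$$

Here $p(k_*)\mathcal N(e)$ is the $k$ average of $\delta(h+s)$. Using Eq. (8) and integrating over $t_j$,

$$
\langle Z\rangle=-\lambda^2\,\nu\cdot Y+\frac{\lambda^2}{2}\sum_j\Big\langle\delta(h+s')\big[\min(0,\nu\cdot D_{ij}\Delta')\big]^2\Big\rangle+o(\lambda^2).
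$$

*(v) Summation.* The second-order terms add up to $\langle\mathcal Q[\zeta_i]\rangle+\langle g\cdot Y\rangle$ plus the pair term. The $\tilde m_{\omega_j}$ are independent and centered, so

$$
\langle\mathcal Q[\zeta_i]\rangle=\mathcal Q[fA_ie]+\sum_j\langle\mathcal Q[D_{ij}\tilde m_\omega]\rangle .
$$

We also have $\langle g\rangle=f'e$ and $\sum_iD_{ij}=A_j$. Averaging over $i$ gives Eqs. (9)–(11). The estimates used only $\kappa$ and Lemma 2, which proves the uniformity.

Cases (ii)–(iv) also give $\langle|e\cdot[m_i-F(b^0)]|\rangle\le C\lambda^2$. It remains to bound the fluctuations of $\sum_ie\cdot F(b^0)$. Resampling $\omega_j$ changes the term $i=j$ by at most 2. By Lemma 1, it changes any other term by at most $C\sqrt\lambda\,r_{ij}^{-3/2}$ in root mean square, and these bounds are summable over $i$. The Efron-Stein inequality [17] bounds a variance by half the sum of such mean square changes. The variance is therefore at most $CN$, and Eq. (12) follows. ∎

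Equation (12) quantifies the self-averaging observed in Ref. [3]. For a chain in an axial field,

$$
\overline a=4\sum_{r=1}^{N-1}\frac{1-r/N}{r^3}=4\zeta(3)-\frac{4\zeta(2)}{N}+O(N^{-2}),
$$

where $\zeta$ now denotes the Riemann function. With 100 grains, the first-order correction to the entire loop is within 1.4% of its infinite-length value.

### B. Remanence and coercive field

Consider identical grains and set $k=1$. At $h=0$ we have $m_\omega=n$ and $g=e-cn$, together with

$$
f=\tfrac12,\qquad f'=\chi=\tfrac23,\qquad f''=-\tfrac34,\qquad w=-\tfrac18 .
$$

The variance of $n$ is $\frac1{12}$ along $e$ and $\frac13$ in each transverse direction. The corresponding covariances of $g$ and $n$ are $-\frac1{12}$ and $-\frac18$.

Let $\varphi_1$ be the angle between $m_\omega(1)$ and $e$. The squared norms of the longitudinal, mixed and transverse blocks of $D$ are

$$
d_1=(3\cos^2\vartheta-1)^2,\qquad d_2=9\cos^2\vartheta\sin^2\vartheta,\qquad d_3=6-d_1-2d_2 .
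$$

The theorem gives $\beta=\frac{119}{576}+\frac13f(1)-\frac14f(1)^2$ and

$$
\begin{aligned}
-\gamma={}&\tfrac{25}{288}d_1+\Big[\tfrac{155}{576}+\tfrac14\operatorname{Var}(\cos\varphi_1)-\tfrac12\operatorname{Cov}(\sin^2\psi,\cos\varphi_1)\Big]d_2\\
&+\Big[\tfrac5{48}+\tfrac18\langle\sin^2\varphi_1\rangle+\tfrac14\langle\sin\psi\cos\psi\sin\varphi_1\rangle\Big]d_3 .
\end{aligned}
$$

To evaluate the averages, let $y$ be the cosine of the angle between $m_\omega(1)$ and $n$. Then $\sin^2\varphi_1=y^2(1-y^2)\le\frac14$. With $R=\cos\varphi_1$, we have $\cos\psi=y(R+y^2-1)$, and the measure is $(R+y^2)(R+2y^2-1)\,dy/R$ on $[0,1]$. Expanding $R$ in powers of $\sin^2\varphi_1$ gives rapidly convergent series of beta integrals:

$$
f(1)=0.9130,\quad \langle\sin^2\varphi_1\rangle=0.1648,\quad \langle\sin^2\psi\cos\varphi_1\rangle=0.5983,\quad \langle\sin\psi\cos\psi\sin\varphi_1\rangle=0.1290 .
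$$

For any geometry, the remanence is therefore

$$
m_r=\frac12+\frac{\lambda\overline a}{3}+\lambda^2\Big[\frac{37}{288}\overline{a^2}+0.303\,\overline{a_\perp^2}-\overline{\sum_{j\ne i}\frac{0.872+0.067\cos^2\vartheta_{ij}-0.278\cos^4\vartheta_{ij}}{r_{ij}^6}}\Big]+o(\lambda^2). \tag{14}
$$

The fluctuation term is negative for every bond direction. A long chain in an axial field has $m_r=\frac12+1.603\lambda+1.62\lambda^2+o(\lambda^2)$.

For a general distribution of $k$, let $h_0$ be the RSW coercive field. Assume that $-h_0$ is regular and that $f'(-h_0)>0$. The proof of the theorem is unchanged when $h$ is displaced by $O(\lambda^2)$. Since the first-order term is proportional to $f$, the mean loop changes sign at $-h_c$, where

$$
h_c=h_0+\lambda^2\,\frac{\Gamma(-h_0)}{f'(-h_0)}+o(\lambda^2). \tag{15}
$$

There is no linear shift for any geometry or field direction. This puts the argument of Ref. [3] for the weak angular dependence of $h_c$ on a firm basis. The Appendix proves that $\Gamma(-h_0)<0$ for a chain of identical grains in an axial field. In that case weak dipolar interactions lower the coercivity, in agreement with the trend simulated in Ref. [3].

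### C. Ensembles of nanostructures

For a powder of mutually noninteracting structures, we average Eq. (9) over orientations. Because $A_i$ is traceless,

$$
\overline a\to0,\qquad \overline{a^2}\to\tfrac2{15}\overline{\operatorname{tr}A^2},\qquad \overline{a_\perp^2}\to\tfrac15\overline{\operatorname{tr}A^2},
$$

and $\gamma$ is replaced by its spherical mean. The powder loop thus equals the RSW loop up to $O(\lambda^2)$ at every regular field. The compensation noticed in Ref. [3] is exact at first order, for every shape.

At second order the powder loop depends on only two geometric numbers. For identical grains,

$$
m_r=\tfrac12+\lambda^2\Big(0.0776\,\overline{\operatorname{tr}A^2}-0.839\,\overline{\textstyle\sum_{j\ne i}r_{ij}^{-6}}\Big)+o(\lambda^2). \tag{16}
$$

A powder of long chains has $m_r=\frac12+0.99\lambda^2+o(\lambda^2)$.

### D. Manganite nanotubes

The theorem shows to what extent a chain can represent a tube. For a long, wide tube one grain thick in an axial field, $\overline a$ tends to half the planar lattice sum of $r^{-3}$ [18].

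| Structure | $\overline a$ | $\sum_j r_{ij}^{-6}$ |
|---|---|---|
| Chain | 4.81 | 2.03 |
| Tube, square wall | 4.52 | 4.66 |
| Tube, triangular wall | 5.52 | 6.38 |

The first-order corrections to the loop have the same shape, and their amplitudes differ from that of the chain by less than 15%. For a thick, isotropically packed wall with volume fraction $\phi$, the continuum Lorentz estimate is $\overline a\approx8\phi$. This matches the chain at $\phi\approx0.60$, a typical random packing fraction.

Equation (9) also supports the form of the lateral mean field of Ref. [5] at first order, and it fixes the amplitude from the geometry. At second order a mean field is insufficient, because the sum of $r^{-6}$ is two to three times larger in a tube. For example, Eq. (14) gives $m_r=\frac12+1.84\lambda-1.20\lambda^2+o(\lambda^2)$ for the triangular tube. Its quadratic term has the opposite sign to that of the chain.

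We have not bounded the remainder numerically. The generic parameters of Ref. [3] have $\lambda/k\approx0.28$, too large for a two-term expansion. Their fit for La$_{0.67}$Ca$_{0.33}$MnO$_3$ has $\lambda/\langle k\rangle\approx0.09$, but it includes much softer grains. We therefore make no claim of a quantitative fit to those measurements.

## IV. Summary and conclusions

We have derived the quasistatic hysteresis loop of a one-dimensional granular magnet through second order in the dipolar coupling, uniformly in its size and for arbitrary grain positions. Two effects in the result cannot be represented by an instantaneous local field. Grains with nearly perpendicular axes record the dipolar field present when they become bistable, and nearly simultaneous jumps of two grains depend on their order.

At weak coupling, the result explains why 100 grains suffice, why a chain resembles a tube, and why powders follow the RSW loop. It also explains why the coercive field depends little on orientation, and it proves that this field decreases in an axial chain of identical grains. The calculation takes the Stoner-Wohlfarth rule as its dynamics. Deriving that rule for coupled grains from the sLLG equation, and controlling strong coupling, remain open.

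## Appendix: Sign of the coercive-field shift

For a chain in an axial field, $a_\perp=0$. Since $f(-h_0)=0$, it suffices to show that $\gamma(0)<0$. Set $k=1$ and $\eta=h_0$. We use the RSW value in the form $0.475<\eta<0.485$ [4], so no free grain has switched.

Let $\varphi$ be the angle between $m_\omega(-\eta)$ and $e$, and let $\theta=\varphi-\psi$. Then

$$
\sin2\theta=2\eta\sin\varphi,\qquad \theta<\pi/4,\qquad 0\le\varphi\le\varphi_*=\pi/2+\arcsin\eta .
$$

Since $d\psi/d\varphi=\mu/\cos2\theta$, any function $\Phi$ satisfies

$$
\langle\Phi/\mu\rangle=\int_0^{\varphi_*}\Phi J\,d\varphi,\qquad J=\frac{\sin\psi}{\cos2\theta}\le4.12 .
$$

For $\varphi\le\pi-\varphi_*$ we have $\psi+2\theta\le\pi/2$, and so $J\le1$. For larger $\varphi$ the inequality reverses, so that $J\ge1$ and $\cot\psi\le\tan2\theta$.

The components of $g$ are $\sin^2\varphi/\mu$ along $e$ and $-\sin\varphi\cos\varphi/\mu$ along $\hat n$. Put $V=\langle\cos^2\varphi\rangle$ and $B=\langle\sin^2\varphi\cos\varphi/\mu\rangle$. With $D=\operatorname{diag}(2,-1,-1)$, Eq. (11) becomes

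$$
\gamma(0)=2f''V+\frac{1-V}{2}\Big(\frac1{2q\eta^2}-\frac{f'}{\eta}\Big)+\Big(4f'-\frac q{2\eta}\Big)B+T,
$$

$$
T=-\frac{1-2\eta^2}{4q}\langle\sin^2\varphi_1\rangle+\frac{\eta}{2q}\langle\sin\varphi_1\sin\varphi\rangle-\frac q2\Big\langle\frac{\sin\varphi_1\sin\varphi\cos\varphi}{\mu}\Big\rangle .
$$

We bound the quantities in turn.

1. The bounds on $J$ give $0.75<f'=\int_0^{\varphi_*} J\sin^2\varphi\,d\varphi<5.2$.

2. Since $\sin\varphi_1\le\frac12$, we have $T\le\eta/4q+4.12\,q\eta^2/8<0.25$.

3. Pairing $\varphi$ with $\pi-\varphi$ shows that the range $[\pi-\varphi_*,\varphi_*]$ contributes negatively to $B$. Hence $B\le q^3/3$. Its prefactor is positive, so the term containing $B$ is at most $0.91f'$.

4. Integration by parts gives
$$
V=1-2\int_0^{\varphi_*}(\cos\varphi\cos\theta+\sin\varphi\sin\theta)\sin\varphi\cos\varphi\,d\varphi .
$$
In the first part, use $\cos\theta\le1-\frac12\eta^2\sin^2\varphi$ below $\pi/2$ and $\cos\theta\le1$ above it. In the second, the paired range cancels, and $\sin\theta\le(\eta/q)\sin\varphi$ on the rest. Therefore
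$$
V\ge\tfrac13-\tfrac23\eta^3+\tfrac2{15}\eta^2-\tfrac12\eta q^3>0.12 .
$$

5. Differentiating the integral for $f'$ gives
$$
-f''=\frac{q}{1-2\eta^2}+\int_0^{\varphi_*}\frac{\sin^3\varphi}{\cos^22\theta}\,(2\sin\psi\tan2\theta-\cos\psi)\,d\varphi .
$$
The first term exceeds $1.6$. The range $\varphi<\pi-\varphi_*$ contributes more than $-0.82$, because $\cos2\theta\ge1-2\eta^2$ there. Elsewhere the integrand is positive. For $|\varphi-90^\circ|\le12^\circ$, the fraction exceeds $6.8$ and $\tan2\theta>2.5$. On the two halves of this interval, $\psi>33^\circ$ and $\psi>45^\circ$, so the bracket exceeds $1.88$ and $2.82$, respectively. The interval contributes more than $6.6$, and thus $f''<-7$.

Finally, $1/(4q\eta^2)<1.26$ and $2\eta<1$. Combining these bounds,

$$
\gamma(0)\le V(2f''+f'-1.26)-0.09f'+1.51\le0.24f''+0.03f'+1.36<0 .\qquad∎
$$
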